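\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\zz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vl}{\,|\,}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The uniqueness of the local theory of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the local Gromov-Witten theory of curves by four formal
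properties: gluing, symmetry, dimension, and support on the space of
cycles. No Hurwitz number, Hodge integral, or multiple cover formula is
assumed. Every nondegenerate theory with these properties is obtained from
Gromov-Witten theory by a rescaling and a change of the genus parameter.
Up to rescaling, the whole theory is determined by the contribution of
double covers of a $(-1,-1)$-curve.

The main step is an exclusion principle for the eigenvalues of the
Calabi-Yau cap. It is proven by comparing a determinant with the dimensions
of spaces of spectral curves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Curve counting theories}

A curve in a threefold can be described by a map, by an ideal sheaf, or by
a stable pair. Each description leads to its own invariants. The basic test
case is a \emph{local curve}, the total space of a bundle $L_1\oplus L_2$
over a nonsingular projective curve of genus $g$. The degrees $(k_1,k_2)$
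of the summands form the \emph{level}. A 2-dimensional torus scales the
summands with weights $t_1$ and $t_2$.

Bryan and Pandharipande \cite{BP} calculated the Gromov-Witten theory of
local curves. The same answer appears in Donaldson-Thomas theory
\cite{OP2}, as predicted by \cite{MNOP}. In level $(0,0)$, it also appears
in the quantum cohomology of the Hilbert scheme of points of $\C^2$
\cite{OP1} and of the symmetric product \cite{BG}. These coincidences were
established by evaluating each side.

Pandharipande and Thomas \cite{PT} suggested that all reasonable curve
counting theories of threefolds are equivalent. Following the strategy of
Ionel and Parker \cite{IP}, Pardon \cite{Pa} proved that a theory of
threefolds with nef anticanonical bundle is determined by its values on
local curves. His generators are free, so deformation invariance does not
restrict their values. As he points out, the reduction does not explain why
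two theories should agree. We are left with the following question.
\begin{quote}
Which invariants of local curves can come from a curve counting theory?
\end{quote}

\subsection{Axioms}

A \emph{local theory} over a field $K$ of characteristic $0$ is a
collection of invariants
\[
\ZZ_d(g\vl k_1,k_2)_{\lambda^1\dots\lambda^r}\in K[t_1^{\pm1},t_2^{\pm1}],
\]
where the partitions $\lambda^j$ of $d$ record contact with $r$ fibers.
We impose four axioms, stated precisely in Section \ref{axioms}.
\begin{enumerate}
\item[(A1)] The degeneration formula holds.
\item[(A2)] The two line bundles play symmetric roles.
\item[(A3)] Each invariant has the degree given by the virtual dimension.
\item[(A4)] The poles of a connected invariant of
$\mathcal O(k)\oplus\mathcal O$ over $\PP^1$ are bounded by the dimension
of the corresponding space of cycles.
\end{enumerate}
The last axiom expresses that the invariant is the integral of a homology
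class on the space of connected cycles. The axioms mention no genus
parameter. Apart from the identity tube in (A1), they prescribe the value
of no invariant.

Every local theory has a \emph{parameter} $\varphi\in K$, read off in
degree 2. We call the theory \emph{nondegenerate} if $\varphi$ is
transcendental over $\Q$ and if, for $d\le6$, the pole of
$\ZZ_d(0\vl0,0)_{(d)(d)(d)}$ allowed by (A4) really occurs. For
$K=\Q((u))$ or $\Q((q))$, the first condition just says that $\varphi$ is
not constant. Two theories are \emph{equivalent} if they differ by the
elementary rescalings \eqref{rescale}.

\subsection{Results}

Let $\GW_d(g\vl k_1,k_2)_{\lambda^1\dots\lambda^r}$ be the partition
functions of \cite[Section 3.2]{BP}, with genus variable $u$. Put
\begin{equation}\label{Z0}
\ZZ^0_d(g\vl k_1,k_2)_{\lambda^1\dots\lambda^r}
=\Big(2\sin\frac u2\Big)^{-d(k_1+k_2)}\,
\GW_d(g\vl k_1,k_2)_{\lambda^1\dots\lambda^r},
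\qquad x=-\tan\frac u2 .
\end{equation}
We check in Section \ref{sec:gw} that $\ZZ^0$ is a nondegenerate local
theory over $\Q(x)$ with parameter $x$. Our main result says that there is
no other.

\begin{theorem}\label{main}
Let $\ZZ$ be a nondegenerate local theory over $K$ with parameter
$\varphi$. Then $\ZZ$ is equivalent to the theory obtained from $\ZZ^0$ by
the substitution $x=\varphi$.
\end{theorem}

The axioms therefore force the class algebras of the symmetric groups, the
sine formula for multiple covers, and rationality in a variable $q$, which
for Gromov-Witten theory is $-e^{iu}$. They also rule out a refinement with
a second essential parameter. For the absolute invariants, the statement
takes the following form.

\begin{corollary}\label{closed}
In a nondegenerate local theory, each ratio
$\ZZ_d(g\vl k_1,k_2)/\ZZ_1(g\vl k_1,k_2)^d$ is a universal rational
function of $t_1$, $t_2$, and the single quantity
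\[
\varphi^2=2\,\frac{\ZZ_2(0\vl-1,-1)}{\ZZ_1(0\vl-1,-1)^2}-1 .
\]
\end{corollary}

Combined with \cite{Pa}, Corollary \ref{closed} gives a uniqueness
statement for Calabi-Yau threefolds, see Section \ref{threefolds}.

Theorem \ref{main} is proven by induction on the degree, with the solution
of \cite{BP} serving as a model. Lowering $k_1$ by one acts by an operator
$\eta$ whose eigenvalues are indexed by partitions. Axiom (A4) bounds the
orders of vanishing of these eigenvalues along $t_1=0$ from above. For
$d\le 6$, the bounds add up exactly to the order of $\det\eta$, so all of
them are attained (Section \ref{sec:excl}). The resulting vanishings
determine the theory in degrees at most 6 (Section \ref{sec:low}). From
degree 7 on, associativity and the invertibility of $\eta$ suffice
(Section \ref{sec:high}).

We do not classify degenerate theories. That the relative conditions are
indexed by partitions is an assumption. $K$-theoretic invariants do not
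satisfy (A3) and are not covered.

\subsection{Earlier work}

The TQFT formalism, and the reconstruction of the product from
multiplication by a transposition, are taken from \cite{BP}. The
reconstruction theorem proven there with Faber and Okounkov requires as
input the genus 0 Hurwitz numbers and one series of Hodge integrals in each
degree. Theorem \ref{main} removes both inputs.

For the classical cohomology of Hilbert schemes, Costello and Grojnowski
\cite{CG} characterize the product in terms of operators commuting with
Lehn's operator \cite{Le}, which they take as known. In the theory of
integrable equations, the existence of a higher conservation law is known
to single out the cotangent dispersion of the intermediate long wave
equation, see \cite{Ma,MNW,ZOOC}. Our use of a second commuting operator
in Section \ref{sec:high} is in the same spirit. Such arguments concern
level $(0,0)$, and by themselves cannot prove Theorem \ref{main}, see
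Section \ref{hyp}.

\section{Local theories}

\subsection{Notation}

A partition $\lambda$ has $\ell(\lambda)$ parts, of which $m_j(\lambda)$
equal $j$. Let $\zz(\lambda)=\prod_j m_j!\,j^{m_j}$, and let $p(d)$ be the
number of partitions of $d$. We write $\lambda\le\nu$ if $\nu$ is obtained
from $\lambda$ by merging parts. For a sequence $c_1,c_2,\dots$, let
$c_\lambda=\prod_jc_{\lambda_j}$. We abbreviate
\[
\hbar=t_1+t_2,\qquad \tau=t_1t_2,\qquad R=K[t_1^{\pm1},t_2^{\pm1}].
\]

\subsection{The axioms}\label{axioms}

Consider elements $\ZZ_d(g\vl k_1,k_2)_\Lambda\in R$ indexed by $d\ge1$,
$g\ge0$, integers $k_1,k_2$, and possibly empty lists
$\Lambda=(\lambda^1,\dots,\lambda^r)$ of partitions of $d$. They are
assumed independent of the order of the list. The subscript $d$ is often
omitted. An index $\lambda$ is raised by multiplying by
$\zz(\lambda)\tau^{\ell(\lambda)}$.

For fixed $k$ and $r$, the \emph{connected} invariants $\ZZ^\circ$ are
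defined by
\begin{multline*}
1+\sum_{d,\Lambda}\ZZ_d(0\vl k,0)_\Lambda\,
Q^d\,p^{(1)}_{\lambda^1}\cdots p^{(r)}_{\lambda^r}\\
=\exp\sum_{d,\Lambda}\ZZ^\circ_d(0\vl k,0)_\Lambda\,
Q^d\,p^{(1)}_{\lambda^1}\cdots p^{(r)}_{\lambda^r},
\end{multline*}
where $Q$ and the $p^{(j)}_n$ are independent variables.

A compact effective divisor of degree $d$ in the complex surface
$\mathcal O_{\PP^1}(k)$ is a \emph{spectral curve}
\[
w^d+b_1w^{d-1}+\dots+b_d=0,\qquad b_j\in H^0(\PP^1,\mathcal O(jk)).
\]
Choose distinct points $\zeta_1,\dots,\zeta_r\in\PP^1$. Let $B_k(\Lambda)$
be the variety of connected spectral curves whose equation over each
$\zeta_j$ has the form $\prod_n(w-w_n)^{\lambda^j_n}$. The roots $w_n$ need
not be distinct. The variety $B_{-1}(\Lambda)$ is a point, and
$B_0(\Lambda)$ is a line. For $k\ge1$, every spectral curve is connected.
The connected cycles in $\mathcal O(k)\oplus\mathcal O$ with contact
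$\Lambda$ are parameterized by $B_k(\Lambda)\times\C$.

\begin{definition}
The collection $\ZZ$ is a \emph{local theory} if the following hold.
\begin{enumerate}
\item[(A1)] \emph{Gluing.} We have
$\ZZ(0\vl0,0)_\lambda^\mu=\delta_\lambda^\mu$ and, for all levels
$\mathbf k,\mathbf k'$,
\begin{align*}
\ZZ(g+g'\vl\mathbf k+\mathbf k')_{\Lambda\Lambda'}
&=\sum_\mu\ZZ(g\vl\mathbf k)_\Lambda^\mu\,
\ZZ(g'\vl\mathbf k')_{\mu\Lambda'},\\
\ZZ(g+1\vl\mathbf k)_\Lambda&=\sum_\mu\ZZ(g\vl\mathbf k)^\mu_{\mu\Lambda}.
\end{align*}
\item[(A2)] \emph{Symmetry.} The invariants are unchanged by the exchange
of $(k_1,t_1)$ with $(k_2,t_2)$.
\item[(A3)] \emph{Dimension.} $\ZZ_d(g\vl k_1,k_2)_\Lambda$ is homogeneous
of degree
\[
d(2g-2-k_1-k_2)+\sum_j\big(d-\ell(\lambda^j)\big).
\]
\item[(A4)] \emph{Support.} For $k\ge-1$ and every choice of the points
$\zeta_j$,
\[
t_1^{\dim B_k(\Lambda)}\,t_2\;\ZZ^\circ(0\vl k,0)_\Lambda\in K[t_1,t_2].
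\]
\end{enumerate}
\end{definition}

Let $\alpha,\beta\in K^*$, and let $\sigma_n=\pm1$ be signs with
$\sigma_1=\sigma_2=1$. The axioms are preserved when
$\ZZ_d(g\vl k_1,k_2)_\Lambda$ is multiplied by
\begin{equation}\label{rescale}
\alpha^{d(2g-2+r)}\,\beta^{d(k_1+k_2)}\,
\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}.
\end{equation}
Theories related in this way are \emph{equivalent}.

By (A2)--(A4), the element
$F_{\lambda\mu\nu}=\tau\,\ZZ^\circ_d(0\vl0,0)_{\lambda\mu\nu}$ lies in
$K[\hbar,\tau]$, and
\begin{equation}\label{degF}
\deg F_{\lambda\mu\nu}=d+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\end{equation}
Define $\varphi_d\in K$ by
$d\,F_{(d)(d)(d)}\equiv\varphi_d\,\hbar^{d-1}\bmod\tau$. Gluing in degree 1
shows $\varphi_1\neq0$.

\begin{definition}
The \emph{parameter} of $\ZZ$ is $\varphi=\varphi_2/\varphi_1^2$. The
theory is \emph{nondegenerate} if $\varphi$ is transcendental over $\Q$
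and $\varphi_3,\dots,\varphi_6$ are nonzero.
\end{definition}

Both notions are invariant under equivalence.

\subsection{The Frobenius algebra}

Fix $d$. By (A1), the module $H=\bigoplus_{\lambda\vdash d}Re_\lambda$ is a
commutative Frobenius algebra with
\[
\langle e_\lambda,e_\mu\rangle
=\frac{\delta_{\lambda\mu}}{\zz(\lambda)\tau^{\ell(\lambda)}},\qquad
\langle e_\lambda e_\mu,e_\nu\rangle=\ZZ(0\vl0,0)_{\lambda\mu\nu}.
\]
The \emph{cap} $\eta=\sum_\lambda\ZZ(0\vl-1,0)^\lambda e_\lambda$ is
invertible, and
\begin{equation}\label{corr}
\ZZ(0\vl k,0)_\Lambda
=\langle\eta^{-k}e_{\lambda^1}\cdots e_{\lambda^r},1\rangle .
\end{equation}
By (A1) and (A2), the product and the cap determine all invariants of
degree $d$, see \cite[Section 4]{BP}.

\begin{lemma}
After an equivalence, there are constants $c_1=1,c_2,c_3,\dots$ in $K$ such
that, in every degree,
\begin{equation}\label{caps}
1=e_{(1^d)},\qquad
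\eta=\sum_\lambda t_1^{\ell(\lambda)}c_\lambda\,e_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\tau\ZZ^\circ(0\vl0,0)_\lambda$ has degree
$2-d-\ell(\lambda)$, so it vanishes unless $\lambda=(1)$. The polynomial
$t_2\ZZ^\circ(0\vl-1,0)_\lambda$ has degree $1-\ell(\lambda)$. It is a
constant $c_d/d$ for $\lambda=(d)$ and vanishes otherwise. The two
constants in degree 1 are nonzero since $1$ and $\eta$ are invertible.
Scale both to 1 by $\alpha$ and $\beta$, and exponentiate.
\end{proof}

From now on, all theories satisfy \eqref{caps}. In particular,
$\varphi_1=1$.

The coefficient of $e_\nu$ in $e_\lambda e_\mu$ is
\begin{equation}\label{struct}
\zz(\nu)\sum_{m\ge1}\frac{\tau^{\ell(\nu)-m}}{m!}
\sum\ \prod_{j=1}^mF_{\lambda^{(j)}\mu^{(j)}\nu^{(j)}} .
\end{equation}
The inner sum is over sequences of $m$ triples of nonempty partitions with
$|\lambda^{(j)}|=|\mu^{(j)}|=|\nu^{(j)}|$ and with unions
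$\lambda,\mu,\nu$. Since $m\le\ell(\nu)$, the coefficient lies in
$K[\hbar,\tau]$. Only the term $m=1$ involves connected invariants of
degree $d$.

We identify $e_\lambda$ with the monomial $p_\lambda/\zz(\lambda)$ in
variables $p_1,p_2,\dots$, and write $\partial_k=\partial/\partial p_k$.
Let
\[
D=e_{(2,1^{d-2})},\qquad T=e_{(3,1^{d-3})},\qquad e=e_{(d)} .
\]
The letters $D$ and $T$ also denote the multiplication operators. Since
$e_{(1^n)}$ is the unit, $F_{(1^n)\mu\nu}$ equals $1/n$ for $\mu=\nu=(n)$
and vanishes otherwise. Equations \eqref{degF} and \eqref{struct} then give
\begin{equation}\label{cutjoin}
D=J+\hbar E+\tau C,
\end{equation}
where, for some constants $a_{k,l}=a_{l,k}$ and $f_k$ with $f_1=0$,
\begin{gather*}
J=\frac12\sum_{k,l}a_{k,l}\,kl\,p_{k+l}\partial_k\partial_l,\qquad
C=\frac12\sum_{k,l}a_{k,l}\,(k+l)\,p_kp_l\partial_{k+l},\\
E=\sum_kkf_k\,p_k\partial_k .
\end{gather*}
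The eigenvalue of $E$ on $e_\lambda$ is
$E_\lambda=\sum_j\lambda_jf_{\lambda_j}$. We write $E_d$ for $E_{(d)}$.

Let $V_\ell$ be the $K$-span of the $e_\lambda$ of length $\ell$, and let
$V=\bigoplus V_\ell$. Denote by $D_{jk}$ and $T_{jk}$ the blocks which map
length $k$ to length $j$. By \eqref{degF} and \eqref{struct}, $T$ changes
the length by at most 2. Moreover,
\begin{equation}\label{blocks}
\begin{gathered}
\text{$D_{jk}$ for $j+k>3$ and $T_{jk}$ for $j+k>4$}\\
\text{depend only on the invariants of degree less than $d$.}
\end{gathered}
\end{equation}
Define a form on $V$ by
$(e_\lambda,e_\mu)=\delta_{\lambda\mu}/\zz(\lambda)$, and let
\[
a=Ce=\frac12\sum_{k+l=d}a_{k,l}\,p_kp_l\ \in V_2 .
\]
Since $D$ is self-adjoint, its remaining blocks are given by
\begin{equation}\label{De}
De=\tau a+\hbar E_d\,e,\qquad D_{12}\,y=d\,(a,y)\,e .
\end{equation}

\subsection{The algebra along $t_1=0$}\label{along}

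Substitute $t_1=\eps$ and $t_2=1-\eps$. Then
$A=\bigoplus_\lambda K[[\eps]]e_\lambda$ is an algebra over $K[[\eps]]$. A
bar denotes reduction modulo $\eps$, and $\ord$ denotes the order in
$\eps$. Thus $\bar A=V$ as a vector space, and $\bar D=J+E$.

Only the terms of \eqref{struct} with $m=\ell(\nu)$ survive in $\bar A$.
Hence:
\begin{enumerate}
\item[(i)] $e_\lambda\bar A$ lies in the span of the $e_\nu$ with
$\nu\ge\lambda$;
\item[(ii)] the coefficient of $e_\lambda$ in $e_\lambda^2$ is
$\prod_j\varphi_{\lambda_j}$;
\item[(iii)] the algebra $\bar A/Ke$ depends only on degrees less than $d$.
\end{enumerate}
Let $\bar\chi_\nu(y)$ be the coefficient of $e_\nu$ in $ye_\nu$. By (i),
$\bar\chi_\nu$ is a character of $\bar A$, and the matrix
$\bar\chi_\nu(e_\lambda)$ is triangular. We have $\bar\chi_\nu(D)=E_\nu$.

Suppose $\varphi_1,\dots,\varphi_d$ are nonzero. By (ii), the characters
identify $\bar A$ with $K^{p(d)}$. Lifting the idempotents, we obtain
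\[
A=\bigoplus_\lambda K[[\eps]]\,v_\lambda,\qquad
y\,v_\lambda=\chi_\lambda(y)\,v_\lambda .
\]
Since $\chi_\lambda(e_\lambda)$ is a unit, $v_\lambda\in e_\lambda A$.

\section{The Gromov-Witten theory}\label{sec:gw}

\subsection{The basic series}

\begin{proposition}\label{gwaxioms}
The series \eqref{Z0} form a nondegenerate local theory over $\Q(x)$, with
\begin{equation}\label{gwdata}
a^0_{k,l}=1,\quad
f^0_k=\frac12\Big(k\cot\frac{ku}2-\cot\frac u2\Big),\quad
c^0_k=(-1)^{k-1}\frac{(2\sin\frac u2)^k}{2\sin\frac{ku}2}.
\end{equation}
In each degree $d\ge 2$, the element $D$ generates the algebra over
$\Q(x,t_1,t_2)$.
\end{proposition}

\begin{proof}
Axioms (A1)--(A3) are in Section 3 and Lemma 6.1 of \cite{BP}. For (A4),
let $M$ be the moduli space of connected genus $h$ relative stable maps to
$\PP^1$ with contact $\Lambda$. Its contribution is
\begin{equation}\label{integral}
\frac1{t_2}\int_{[M]^{vir}}
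\operatorname{e}\big(-R^\bullet\pi_*f^*\mathcal O(k)\otimes t_1\big)\,
\operatorname{e}(\mathbb E^\vee\otimes t_2),
\end{equation}
where $\mathbb E$ is the Hodge bundle. The first Euler class is polynomial
in $t_1$ for $k=-1$ and has at most a simple pole for $k=0$.

For $k\ge1$, let $M'$ be the corresponding space of relative maps to the
surface $\mathcal O(k)$. It is a cone over $M$ with fibers
$H^0(f^*\mathcal O(k))$. The image divisor, constructed in families as in
\cite{FP}, defines a $\C^*$-equivariant morphism
$M'_{red}\to B_k(\Lambda)$. The preimage of the vertex is the zero section,
so the morphism is proper. By virtual localization \cite{GP}, the integral
in \eqref{integral} is the residue of the push-forward of
$\operatorname{e}(\mathbb E^\vee\otimes t_2)\cap[M']^{vir}$ to
$B_k(\Lambda)$. The residue of an equivariant Chow class of dimension $j$
is a rational multiple of $t_1^{-j}$, and there are no nonzero classes with
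$j>\dim B_k(\Lambda)$. This proves (A4).

The bounds do not depend on $h$. By homogeneity and gluing, all the series
lie in $\Q((u))[t_1^{\pm1},t_2^{\pm1}]$.

Formulas \eqref{gwdata} are Lemma 6.3, Theorem 6.5, and the formula for
$\mathsf M_2$ in the Appendix of \cite{BP}, written in the normalization
\eqref{Z0}. They lie in $\Q(x)$, and $\varphi=2f_2^0=x$. For $k\ge2$, the
least positive pole of $f_k^0$ is $u=2\pi/k$. These functions are therefore
linearly independent, and the $E^0_\lambda$ are distinct. So the characters
$\bar\chi_\lambda$ are distinct, their triangular matrix is invertible, and
all $\varphi_d$ are nonzero. Also, $D$ has distinct eigenvalues, so it
generates the algebra. Hence the theory is defined over $\Q(x)$.
\end{proof}

A superscript $0$ will always refer to $\ZZ^0$. We need one more block.

\begin{lemma}\label{threecut}
The part of $T^0$ which raises the length by 2 is $\tau^2C'$, where
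\[
C'=\frac13\sum_{k,l,m}(k+l+m)\,p_kp_lp_m\,\partial_{k+l+m}.
\]
\end{lemma}

\begin{proof}
By \eqref{degF}, the relevant connected invariants have contact
$(3,1^{n-3})$, $(n)$, $(k,l,m)$. The virtual dimension in genus $h$ is
$2h$, and $c_h(\mathbb E)^2=0$ for $h>0$. Only the Hurwitz number in genus
$0$ remains. Exactly $2klm$ three-cycles turn a given permutation of type
$(k,l,m)$ into an $n$-cycle. This is the coefficient of $e_{(k,l,m)}$ in
$C'e_{(n)}$.
\end{proof}

\subsection{The specialization $x=i$}

Nonvanishing and linear independence over $\Q(x)$ may be checked at
$x=i=\sqrt{-1}$, provided the quantities are regular there. At $x=i$,
\[
f^0_k=\frac{i(k-1)}2,\qquad c^0_k=i^{k-1}.
\]
Put $p_k=-iP_k$, where $P_k=\sum_jz_j^k$. Let $\mathsf m_\lambda$ be the
monomial symmetric functions in the $z_j$. Then $\bar D^0$ specializes to
\[
\frac i2\sum_jz_j^2\frac{\partial^2}{\partial z_j^2},
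\]
which has eigenvalue $i\sum_j\binom{\lambda_j}2$ on $\mathsf m_\lambda$.
The evaluation $p_k\mapsto c_k^0$ specializes to $z=(i,0,0,\dots)$. It
kills every $\mathsf m_\lambda$ except $\mathsf m_{(d)}$.

\begin{lemma}\label{special}
The idempotents $\bar v^0_\lambda$ and the product of $\bar A^0$ are
regular at $x=i$. There, $\bar v^0_\lambda$ is a nonzero multiple of
$\mathsf m_\lambda$, and
\[
\bar T^0=-\frac13\sum_jz_j^3\frac{\partial^3}{\partial z_j^3}.
\]
\end{lemma}

\begin{proof}
The operator $\bar D^0$ has a unique eigenvector
$w_\lambda=e_\lambda+\sum_{\nu>\lambda}w_{\lambda\nu}e_\nu$. Solving for it
requires division only by $E^0_\lambda-E^0_\nu$ with $\nu>\lambda$, which
is nonzero at $x=i$. So $w_\lambda$ is regular and specializes to a
multiple of $\mathsf m_\lambda$.

The idempotents are the terms of the expansion of $1$ in the unitriangular
basis $w_\lambda$. They are therefore regular. They remain nonzero, because
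every $\mathsf m_\lambda$ occurs in $P_1^d$. So they remain a basis, and
the product is regular. The displayed operator is diagonal in the
$\mathsf m_\lambda$ and sends $1$ to $e_{(3,1^{d-3})}$, so it equals
$\bar T^0$.
\end{proof}

\section{The exclusion principle}\label{sec:excl}

\subsection{The determinant of the cap}

\begin{lemma}\label{det}
In any local theory, the determinant of multiplication by $\eta$ in degree
$d$ is a nonzero constant times $t_1^{dp(d)}$.
\end{lemma}

\begin{proof}
Give $e_\lambda$ degree $d-\ell(\lambda)$. Then $H$ is a graded algebra,
and $\eta$ has degree $d$. So the determinant is homogeneous of degree
$dp(d)$. By (A4), the pole of $\ZZ(0\vl1,0)_\lambda$ along $t_2=0$ has
order at most $\ell(\lambda)$. Hence both $\eta$ and $\eta^{-1}$ act by
matrices over $K[t_1^{\pm1},t_2]$. The determinant is a unit of this ring.
\end{proof}

\subsection{The eigenvalues of the cap}

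For a partition $\lambda$, let
\[
N(\lambda)=\sum_j\binom{m_j(\lambda)+1}2 .
\]
The number of partitions of $d$ with $m_j\ge n$ is $p(d-jn)$. Therefore
\begin{equation}\label{sumN}
\sum_{\lambda\vdash d}N(\lambda)=\sum_{j,n\ge1}n\,p(d-jn)
=\sum_{j,n\ge1}j\,p(d-jn)=d\,p(d).
\end{equation}

For $d\le6$, the function $N$ does not increase when parts are merged.
Indeed, removing two parts $j,n$ lowers $N$ by at least 2, and adding the
part $j+n$ raises it by $m_{j+n}+1$. An increase requires $m_{j+n}\ge2$.
For $d\le6$, the only such merger takes $(2,2,1,1)$ to $(2,2,2)$, and both
have $N=6$.

\begin{proposition}\label{orders}
In a nondegenerate local theory, $\ord\chi_\lambda(\eta)=N(\lambda)$ for
every partition $\lambda$ of size $d\le6$.
\end{proposition}

\begin{proof}
By Lemma \ref{det} and \eqref{sumN}, both sides have the same sum over
$\lambda$. It suffices to prove $\ord\chi_\lambda(\eta)\le N(\lambda)$.

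Let $k\ge1$ and $r>kd(d-1)$. Let $\Lambda$ consist of $r$ copies of
$\lambda$ and one arbitrary partition $\mu$. We claim
\begin{equation}\label{dimB}
\dim B_k(\Lambda)\le kN(\lambda)+d .
\end{equation}
The equation of a curve in $B_k(\Lambda)$ factors uniquely as
$\prod_jG_j^{\,j}$, where $G_j$ defines a spectral curve of some degree
$m_j$ and $\prod_jG_j$ is reduced. Let $\nu=(1^{m_1}2^{m_2}\cdots)$. The
discriminant of $\prod_jG_j$ has at most $kd(d-1)$ zeros. So, over one of
the first $r$ points, the roots have multiplicities exactly $\nu$. Hence
$\nu\ge\lambda$. The curves with a given $\nu$ depend on at most
\[
\sum_j\sum_{n=1}^{m_j}(nk+1)=kN(\nu)+\ell(\nu)\le kN(\lambda)+d
\]
parameters. This proves \eqref{dimB}.

The invariant $\ZZ(0\vl k,0)_\Lambda$ is a combination of products
$\prod_j\ZZ^\circ(0\vl k,0)_{\Lambda_j}$, where $\Lambda$ is the entrywise
union of the lists $\Lambda_j$. Addition of cycles maps
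$\prod_jB_k(\Lambda_j)$ to $B_k(\Lambda)$ with finite fibers. By (A4),
\eqref{corr}, and \eqref{dimB},
\[
\ord\,\langle\eta^{-k}e_\lambda^r\,y,1\rangle\ge-kN(\lambda)-d
\]
for $y=e_\mu$, and hence for all $y\in A$. Take $y=v_\lambda$. Since
$\chi_\lambda(e_\lambda)$ is a unit,
\[
k\ord\chi_\lambda(\eta)\le kN(\lambda)+d+\ord\langle v_\lambda,1\rangle .
\]
The pairing is nondegenerate, so $\langle v_\lambda,1\rangle\ne0$. Now let
$k\to\infty$.
\end{proof}

By \eqref{caps}, the functional $\langle\eta,\cdot\rangle$ on $A$ is the
evaluation $p_k\mapsto c_k/(1-\eps)$. Let $\ev$ be its reduction
$p_k\mapsto c_k$.

\begin{corollary}[Exclusion principle]\label{excl}
In a nondegenerate local theory, for $|\lambda|\le6$,
\[
\ord\,\langle\eta,v_\lambda\rangle\ge\sum_j\binom{m_j(\lambda)}2 .
\]
In particular, $\ev(\bar v_\lambda)=0$ if $\lambda$ has a repeated part.
\end{corollary}

\begin{proof}
We have
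$\langle\eta,v_\lambda\rangle=\chi_\lambda(\eta)\langle v_\lambda,1\rangle$.
Since $v_\lambda\in e_\lambda A$, the last factor has order at least
$-\ell(\lambda)$. The stated bound is $N(\lambda)-\ell(\lambda)$.
\end{proof}

\section{Degrees at most 6}\label{sec:low}

\subsection{Overview}

We begin the proof of Theorem \ref{main}. Let $\ZZ$ be nondegenerate. Since
$\varphi$ is transcendental, $x\mapsto\varphi$ embeds $\Q(x)$ in $K$. We
view $\ZZ^0$ as a theory over $K$. The two theories agree in degree 1.

Assume they agree in degrees less than $d$. The new constants in degree $d$
are $a$, $E_d$, and $c_d$. The sign $\sigma_d$ multiplies $a$ and $c_d$,
and does not affect lower degrees. We will prove that, for a suitable
$\sigma_d$,
\begin{equation}\label{goal}
a=a^0,\qquad E_d=E_d^0,\qquad c_d=c_d^0 .
\end{equation}
The first two equalities give $D=D^0$. By Proposition \ref{gwaxioms}, the
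vectors $D^n1$ then span over $K(t_1,t_2)$, so the products agree. The
third gives $\eta=\eta^0$. Thus \eqref{goal} completes the induction step.

\subsection{Degree 2}

The equation $D\cdot1=D$ gives $a_{1,1}=1$. By definition, $\varphi=2f_2$.
Hence
\[
D^2=\tau+\varphi\hbar D,\qquad
\det\eta=t_1^2\,(t_1^2+c_2\varphi\,t_1\hbar-c_2^2\tau).
\]
Lemma \ref{det} yields $c_2(\varphi-c_2)=0$. If $c_2=0$, then $\eta=t_1^2$,
contrary to Proposition \ref{orders}. So $c_2=\varphi=c_2^0$.

\subsection{Degree 3}

Let $\sigma=a_{1,2}$ and $\psi=E_3$. By \eqref{cutjoin},
\begin{equation}\label{three}
D^2=3\tau+\varphi\hbar D+3\sigma T,\qquad DT=2\sigma\tau D+\psi\hbar T .
\end{equation}
If $\sigma=0$, computing $D^2T$ in two ways gives
$\psi^2\hbar^2=3\tau+\varphi\psi\hbar^2$, which is impossible. So
$\sigma\ne0$. The same computation modulo $\tau$ gives
$3\sigma\varphi_3=\psi(\psi-\varphi)$. So $\psi\ne0$.

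Let $\chi=\chi_{(1^3)}$. Then $\eps$ divides $\chi(D)$, and $\eps^2$
divides $\chi(T)$ by \eqref{three}. Write $\chi(\varphi D)=\eps X$ and
$\chi(\sigma T)=\eps^2Y$. Equations \eqref{three} become
\begin{equation}\label{XY}
X=-3+\eps\,(3+X^2/\varphi^2-3Y),\qquad
(\varphi\psi-\eps X)\,Y=-2\sigma^2(1-\eps)X .
\end{equation}
They determine $X,Y\in K[[\eps]]$ recursively. With $c=c_3/\sigma$, we have
\[
\chi(\eta)=\eps^3(1+X+cY).
\]
By Proposition \ref{orders}, $1+X+cY$ has order exactly 3. In particular,
$c\ne0$.

Put $m=c\sigma^2$ and $X=-3+X_1\eps+X_2\eps^2+\cdots$. Substitute
$Y\equiv-(1+X)/c$ in \eqref{XY} and compare coefficients modulo $\eps^3$:
\begin{gather*}
X_1=3+\frac9{\varphi^2}-\frac6c,\qquad
X_2=\Big(\frac3c-\frac6{\varphi^2}\Big)X_1,\\
\varphi\psi=3m,\qquad mX_1=6(1+m),\qquad mX_2=-(5+2m)X_1 .
\end{gather*}
If $X_1=0$, then $m=-1$, and the constants $X=-3$, $Y=2/c$ solve
\eqref{XY} exactly. This would give $\chi(\eta)=0$. So $X_1\ne0$, and the
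equations yield
\[
\frac{3m}{\varphi^2}=2\sigma^2+2+m,\qquad
\frac{6m}{\varphi^2}=3\sigma^2+5+2m .
\]
Therefore $\sigma^2=1$. Choose $\sigma_3$ so that $\sigma=1$. Then
\[
c_3=\frac{4\varphi^2}{3-\varphi^2},\qquad
E_3=\frac{12\varphi}{3-\varphi^2},
\]
in agreement with \eqref{gwdata}.

\subsection{Degrees 4, 5, and 6}

\begin{lemma}\label{span}
For $d=4,5,6$, the space $V$ is spanned by the $V_\ell$ with $\ell\ge3$ and
the idempotents $\bar v^0_\lambda$ for which $\lambda$ has a repeated part.
\end{lemma}

\begin{proof}
We check this at $x=i$, using Lemma \ref{special}. A functional which kills
the given idempotents is a combination of the coefficients of
$\mathsf m_\lambda$ for $\lambda$ with distinct parts. We list the
coefficients of these $\mathsf m_\lambda$ in $P_2^jP_1^{d-2j}$ for
$0\le j\le d-3$:
\[
\begin{array}{c|cc}(4)&1&1\\(3,1)&4&2\end{array}\qquad
\begin{array}{c|ccc}(5)&1&1&1\\(4,1)&5&3&1\\(3,2)&10&4&2\end{array}\qquad
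\begin{array}{c|cccc}(6)&1&1&1&1\\(5,1)&6&4&2&0\\(4,2)&15&7&3&3\\
(3,2,1)&60&16&4&0\end{array}
\]
The rows are polynomials in $j$ of degrees exactly $0,1,2,\dots$, so the
matrices are invertible. All the $P_2^jP_1^{d-2j}$ have length at least 3.
\end{proof}

Let $\lambda$ have a repeated part. By property (iii) of Section
\ref{along},
\[
\bar v_\lambda=v'+\xi e,\qquad\bar v^0_\lambda=v'+\xi^0e
\]
with the same $v'\in\bigoplus_{\ell\ge2}V_\ell$. The evaluation of $v'$
involves only $c_1,\dots,c_{d-1}$. Corollary \ref{excl}, applied to both
theories, gives $c_d\xi=c^0_d\xi^0$. The coefficients of $e$ in the
eigenvector equations for $\bar D$ and $\bar D^0$ are
\[
d\,(a,v')=(E_\lambda-E_d)\,\xi,\qquad
d\,(a^0,v')=(E_\lambda-E^0_d)\,\xi^0 .
\]
Combining the three equations, we find
\[
d\,(c_da-c_d^0a^0,\,\bar v^0_\lambda)+c_d^0\,(E_d-E_d^0)\,\xi^0=0 .
\]
The left side is the value at $\bar v^0_\lambda$ of a functional which is
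independent of $\lambda$ and kills $V_\ell$ for $\ell\ge3$. By Lemma
\ref{span}, the functional is zero. Since $c_d^0\ne0$, there is a
$\sigma\in K^*$ with
\[
a=\sigma a^0,\qquad E_d=E_d^0,\qquad c_d=c_d^0/\sigma .
\]

It remains to prove $\sigma^2=1$. Let $S$ multiply $e$ by $\sigma$ and fix
the other basis vectors. Then
$\langle\eta,Sy\rangle=\langle\eta^0,y\rangle$. By \eqref{De}, the operator
$S^{-1}DS-D^0$ sends $e$ to $(\sigma^2-1)\tau a^0$ and kills the other
basis vectors.

Let $v$ and $v^0$ be the multiples of $S^{-1}v_{(1^d)}$ and $v^0_{(1^d)}$
in which $1$ has coefficient one. Both reduce to $\bar v^0_{(1^d)}$, which
spans the kernel of $\bar D^0$. Write $v=v^0+\eps w$. The two eigenvector
equations give
\[
\bar D^0\bar w+(\sigma^2-1)\,\xi^0a^0\in K\,\bar v^0_{(1^d)},
\]
where $\xi^0$ is the coefficient of $e$ in $\bar v^0_{(1^d)}$. The left
side has no component along $1$, so it vanishes. The operator $\bar D^0$ is
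invertible on the span of the $e_\mu$ with $\mu\ne(1^d)$, which contains
$\bar w$ and $a^0$.

By Corollary \ref{excl}, $\eps^2$ divides $\langle\eta^0,v\rangle$ and
$\langle\eta^0,v^0\rangle$. So $\ev^0(\bar w)=0$, that is,
\[
(\sigma^2-1)\cdot\xi^0\cdot\ev^0\big((\bar D^0)^{-1}a^0\big)=0 .
\]
The last two factors are regular and nonzero at $x=i$. Indeed, $P_d$ occurs
in $\mathsf m_{(1^d)}$, and $\mathsf m_{(d)}$ occurs in
$\sum_{k+l=d}P_kP_l$. Hence $\sigma^2=1$, and \eqref{goal} holds for
$d\le6$.

\section{Degrees at least 7}\label{sec:high}

\subsection{The cut operators}

Let $d\ge7$, and assume $\ZZ$ and $\ZZ^0$ agree in lower degrees. We
describe a vector $y\in V_\ell$ by a symmetric function $\hat y$ on
compositions of $d$,
\[
y=\frac1{\ell!}\sum_{n_1+\dots+n_\ell=d}
\hat y(n_1,\dots,n_\ell)\,p_{n_1}\cdots p_{n_\ell}.
\]
For example, $\hat a^0=1$. On $V_\ell$ with $\ell\ge2$, the operators $C$
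and $E$ are those of $\ZZ^0$, and
\begin{align*}
\widehat{Cy}&=\sum_{j<k}(n_j+n_k)\,\hat y(n_j+n_k,\dots),\\
\widehat{C'y}&=2\sum_{j<k<l}(n_j+n_k+n_l)\,\hat y(n_j+n_k+n_l,\dots).
\end{align*}
The dots stand for the remaining arguments.

\begin{lemma}\label{inj}
The map $C:V_2\to V_3$ is injective.
\end{lemma}

\begin{proof}
Suppose $Cy=0$, and let $w(n)=(d-n)\hat y(n,d-n)$. Then
$w(n_1)+w(n_2)+w(n_3)=0$ for all compositions of $d$. Comparing
$(1,n+1,d-n-2)$ with $(2,n,d-n-2)$ shows that $w$ is affine on $[1,d-2]$.
Hence $w(n)=\gamma(3n-d)$ there. The symmetry of $\hat y$ gives
$2w(2)=(d-2)w(d-2)$, which reads $\gamma d(d-4)=0$.
\end{proof}

By \eqref{degF} and \eqref{struct}, there are $b\in V_3$, $h\in V_2$, and
$\theta\in K[\hbar,\tau]$ with
\[
Te=\tau^2b+\tau\hbar\,h+\theta e,\qquad T_{12}\,y=d\hbar\,(h,y)\,e .
\]
Also, $T_{22}=T^0_{22}+\tau\Delta$ for a self-adjoint endomorphism $\Delta$
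of $V_2$. By Lemma \ref{threecut}, $\hat b^0=2$, so $db^0=Ca^0$. Define
\[
r^0=d\,h^0-Ea^0\ \in V_2 .
\]

\begin{lemma}\label{indep}
We have $C^2a^0=d\,C'a^0$. The vectors $C'a^0$, $C'r^0$, $C^2r^0$ are
linearly independent. In particular, so are $a^0$ and $r^0$.
\end{lemma}

\begin{proof}
Both $C^2a^0$ and $d\,C'a^0$ correspond to the constant function $6d^2$.

We check the independence at $x=i$. The coefficient of $P_d$ in
$\sum_jz_j^3\partial_{z_j}^3(P_kP_l)$ is $3kl(d-2)$, while
$(a^0,p_kp_l)=kl$. By Lemma \ref{special}, $h^0$ specializes to a multiple
of $a^0$. The function $\widehat{Ea^0}(k,l)$ specializes to
$i\binom d2-ikl$. So we may replace $r^0$ by the vector $y$ with
$\hat y(k,l)=kl$. Direct expansion gives
\[
\widehat{C'y}=2\sum_{j=1}^4n_j(d-n_j)^2,\qquad
\widehat{C^2y}-d\,\widehat{C'y}=24\,n_1n_2n_3n_4 .
\]
Evaluate the functions $1$, $\sum n_j(d-n_j)^2$, and $n_1n_2n_3n_4$ at
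$(1,1,1,d-3)$, $(1,1,2,d-4)$, and $(1,2,2,d-5)$. The determinant is
\[
\begin{vmatrix}
1&3d^2+3d-24&d-3\\
1&4d^2+4d-54&2d-8\\
1&5d^2+7d-108&4d-20
\end{vmatrix}=(d-5)(d-6)(d+3)\ne0 .\qedhere
\]
\end{proof}

\subsection{The product}

\begin{proposition}
For a suitable sign $\sigma_d$, we have $a=a^0$ and $E_d=E_d^0$.
\end{proposition}

\begin{proof}
We compare five blocks of the relation $DT=TD$ in the two theories, using
\eqref{blocks}. Write $v\otimes w$ for the map $y\mapsto(w,y)v$, and put
$v\wedge w=v\otimes w-w\otimes v$.

\emph{From $V_2$ to $V_3$.} The relation is
\[
D_{32}T_{22}+D_{33}T_{32}+D_{34}T_{42}
=T_{31}D_{12}+T_{32}D_{22}+T_{33}D_{32}.
\]
Only the first term on each side can differ in the two theories.
Subtracting, we obtain
\[
C\,(\Delta+a^0\otimes a^0)=d\,b\otimes a .
\]
By Lemma \ref{inj}, the self-adjoint operator $\Delta+a^0\otimes a^0$ kills
$a^\perp$. So it equals $\kappa\,a\otimes a$ for some $\kappa\in K$. If
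$a\ne0$, then $db=\kappa\,Ca$.

\emph{From $V_2$ to $V_2$.} The relation is
\[
D_{21}T_{12}+D_{22}T_{22}+D_{23}T_{32}
=T_{21}D_{12}+T_{22}D_{22}+T_{23}D_{32}.
\]
Subtracting gives $[E,\Delta]+d\,a\wedge h=d\,a^0\wedge h^0$. With
$r=d\,h-\kappa Ea$, this becomes
\begin{equation}\label{wedge}
a\wedge r=a^0\wedge r^0 .
\end{equation}
The right side is nonzero by Lemma \ref{indep}. Hence $a\ne0$, and
$a=\sigma a^0+\sigma'r^0$ for some $\sigma,\sigma'\in K$.

\emph{From $V_1$ to $V_4$.} By Lemma \ref{threecut}, the relation is
$Cb=C'a$. Thus $\kappa\,C^2a=d\,C'a$, or
\[
\sigma(\kappa-1)d\,C'a^0-\sigma'd\,C'r^0+\sigma'\kappa\,C^2r^0=0 .
\]
By Lemma \ref{indep}, $\sigma'=0$ and $\kappa=1$. So $a=\sigma a^0$ and
$b=\sigma b^0$.

\emph{From $V_1$ to $V_3$.} The relation is
$\tau\hbar\,(Ch+Eb-E_db)=T_{32}\,a$. Let $\delta=E_d-E_d^0$, and subtract
$\sigma$ times the relation for $\ZZ^0$. We find
$C(h-\sigma h^0)=\sigma\delta\,b^0$. By Lemma \ref{inj},
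\[
d\,h=\sigma\,(d\,h^0+\delta a^0),\qquad r=\sigma\,(r^0+\delta a^0).
\]
Now \eqref{wedge} gives $\sigma^2=1$. Choose $\sigma_d$ so that $\sigma=1$.

\emph{From $V_1$ to $V_2$.} Divide the relation by $\tau$, and set $\tau=0$
and $\hbar=1$. The result is
\[
(E-E_d)\,h+\bar\theta\,a^0=\bar T^0_{22}\,a^0 .
\]
Subtracting the relation for $\ZZ^0$ gives $\delta\,r^0\in Ka^0$. Hence
$\delta=0$.
\end{proof}

\subsection{The cap}

The products in degree $d$ now agree, and $\eta=\eta^0+\gamma t_1e$ with
$\gamma=c_d-c_d^0$. Set $t_1=1$ and $t_2=s$, and let $y=e/\eta^0$. By Lemma
\ref{det}, $\det(1+\gamma y)$ is a nonzero constant. The next result
completes the proof of \eqref{goal}, and hence of Theorem \ref{main}.

\begin{proposition}
If $\det(1+\gamma y)$ is nonzero and independent of $s$, then $\gamma=0$.
\end{proposition}

\begin{proof}
Suppose $\gamma\ne0$. The determinant is a polynomial in $\gamma$ and $s$
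over $\Q(x)$. After specializing $\gamma$ if necessary, we may assume it is
algebraic over $\Q(x)$. We view it as a Puiseux series in $u$ over $\C$.
Let $\val$ be the order in $u$, and let $n=d-1$.

Consider the basis $\tilde e_\lambda=s^{(\ell(\lambda)-d)/2}e_\lambda$. We
use three facts about its structure constants. They are invariant under
$s^{1/2}\mapsto s^{-1/2}$. Their coefficient of $u^j$ has degree at most
$j/2$ in $s$, by the expansion in \cite[Section 3.2]{BP}. At $u=0$, they
are the structure constants of the class algebra of $S_d$, by
\cite[Section 5.2]{BP}.

The idempotents of the class algebra lift uniquely over
$\C[s^{\pm1/2}][[u]]$. Let $e_\rho$ and $y_\rho$ be the eigenvalues of $e$
and $y$, indexed by the irreducible representations $\rho$. Call a Laurent
polynomial in $s^{1/2}$ \emph{balanced} if its product with $s^{-n/2}$ is
invariant under $s^{1/2}\mapsto s^{-1/2}$. By uniqueness of the lifts,
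every coefficient of $e_\rho$ is balanced. By \eqref{gwdata},
$\val c^0_\lambda=d-\ell(\lambda)$, and
\begin{equation}\label{etau}
\eta^0\equiv1-\frac u2\,D\mod u^2 .
\end{equation}
So the leading coefficient of each nonzero $y_\rho$ is balanced.

We first show $\val\gamma>0$. The leading coefficients of the series
$1+\gamma y_\rho$ have a nonzero constant product. Each is therefore a
monomial, and the exponents of $s$ add up to $0$. If
$\val(\gamma y_\rho)>0$, the exponent is $0$. If $\val(\gamma y_\rho)<0$,
the monomial is balanced, so the exponent is $n/2$. If
$\val(\gamma y_\rho)=0$, the monomial differs from $1$ by a nonzero
balanced polynomial, so the exponent is $n$. Only the first case can occur.
The trivial representation has $\val y_\rho=0$, so $\val\gamma>0$.

We may now take the logarithm of the determinant. The series
\begin{equation}\label{logdet}
\tr y-\frac\gamma2\tr y^2+\frac{\gamma^2}3\tr y^3-\cdots
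\end{equation}
is independent of $s$. At $u=0$, the eigenvalue $e_\rho$ vanishes unless
$\rho$ is a hook $(d-j,1^j)$ with $0\le j\le n$. On this hook, $e$ and $D$
act by
\[
(-1)^jj!\,(n-j)!\;s^{n/2}\qquad\text{and}\qquad
\frac{d\,(n-2j)}2\,s^{1/2},
\]
see \cite[Section I.7]{Mac}. Thus $\tr y^2$ is a nonzero multiple of $s^n$
modulo $u$. The degree bound on the structure constants and the orders of
the $c^0_\lambda$ show that the coefficient of $u^j$ in $\tr y$ has degree
at most $(n+j)/2$ in $s$. The vanishing of the coefficient of $s^n$ in
\eqref{logdet} therefore gives $\val\gamma\ge n$. Consequently, $\tr y$ is
independent of $s$ modulo $u^2$.

We contradict this using the identity
\[
\sum_{j=0}^m(-1)^jj!\,(m-j)!=\big(1+(-1)^m\big)\frac{(m+1)!}{m+2}.
\]
If $n$ is even, $\tr y$ is a nonzero multiple of $s^{n/2}$ modulo $u$, a
contradiction. If $n$ is odd, write $n-2j=(n+1-j)-(j+1)$ and apply the
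identity with $m=n+1$:
\[
\sum_{j=0}^n(-1)^jj!\,(n-j)!\,(n-2j)=\frac{2(n+1)\,(n+1)!}{n+3}\ne0 .
\]
By \eqref{etau}, the coefficient of $u$ in $\tr y$ is then a balanced
polynomial plus a nonzero multiple of $s^{(n+1)/2}$. Its coefficients of
$s^{(n+1)/2}$ and $s^{(n-1)/2}$ differ. Both exponents are positive, so it
is not constant.
\end{proof}

\section{Further directions}

\subsection{Threefolds}\label{threefolds}

\begin{proof}[Proof of Corollary \ref{closed}]
The ratios $\ZZ_d/\ZZ_1^d$ are unchanged by \eqref{rescale}. For $\ZZ^0$,
they are even in $u$ by \cite[Section 2.2]{BP}, so they are rational in
$x^2$. Now apply Theorem \ref{main}. Gluing two caps \eqref{caps} gives
$\ZZ_1(0\vl-1,-1)=1$ and $\ZZ_2(0\vl-1,-1)=(1+c_2^2)/2$, and we have seen
that $c_2=\varphi$.
\end{proof}

Let $\mathsf G$ be the virtual dimension $0$ part of Pardon's Grothendieck
ring of semi-Fano 1-cycles, with rational coefficients \cite{Pa}. Every
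count of curves with primary insertions on a nonsingular projective
threefold with nef anticanonical bundle defines an element of $\mathsf G$.
Gromov-Witten theory defines a ring homomorphism $\mathsf G\to\Q((u))$.

Pardon proves that $\mathsf G$ is generated as a $\Q$-algebra by elements
$\mathbf x_{g,d,k}$ with $g,k\ge0$ and $d\ge1$. The element
$\mathbf x_{g,d,k}$ represents the degree $d$ residue count, at
$t_1=t_2=1$, on a genus $g$ local curve with $2-2g+k_1+k_2=k$. Corollary
\ref{closed}, applied to these generators, gives the following result.

\begin{corollary}
Let $K$ be a field containing $\Q((u))$, and let $\Psi:\mathsf G\to K$ be a
ring homomorphism. Suppose there is a nondegenerate local theory $\ZZ$ over
$K$ with
\[
\Psi(\mathbf x_{g,d,k})=\ZZ_d(g\vl2g-2+k,0)\big|_{t_1=t_2=1}.
\]
If $\Psi$ agrees with Gromov-Witten theory on the elements
$\mathbf x_{g,1,k}$ and on $\mathbf x_{0,2,0}$, then it agrees with
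Gromov-Witten theory on all of $\mathsf G$. In particular, the two agree on
every projective Calabi-Yau threefold.
\end{corollary}

\subsection{The hypotheses}\label{hyp}

The support axiom in positive level cannot be dropped. In the structure
constants \eqref{struct} of $\ZZ^0$, replace $\hbar$ by $c\hbar$ for any
$c\in K^*$ and keep $\tau$ fixed. Take $\eta=t_1^d$. The resulting family
depends on both $x$ and $c$. It satisfies (A1)--(A3), and also (A4) for
$k\le0$.

Degenerate local theories exist. The specialization of $\ZZ^0$ at $x=0$ is
the Hurwitz theory, with $\eta=t_1^d$. We do not know the classification
for algebraic $\varphi$, or whether the conditions on
$\varphi_3,\dots,\varphi_6$ are needed. It would also be interesting to
find a replacement for (A3) which characterizes the $K$-theoretic
invariants of local curves.

\end{document}
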